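\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\bC}{\mathbb{C}}
\nc{\bZ}{\mathbb{Z}}
\nc{\bone}{\mathbf{1}}
\nc{\fg}{\mathfrak{g}}
\nc{\fh}{\mathfrak{h}}
\nc{\fk}{\mathfrak{k}}
\nc{\ft}{\mathfrak{t}}
\nc{\fa}{\mathfrak{a}}
\nc{\fs}{\mathfrak{s}}
\nc{\fz}{\mathfrak{z}}
\nc{\cW}{\mathcal{W}}
\nc{\cC}{\mathcal{C}}
\nc{\cB}{\mathcal{B}}
\nc{\cS}{\mathcal{S}}
\nc{\cK}{\mathcal{K}}
\nc{\cQ}{\mathcal{Q}}
\nc{\Com}{\operatorname{Com}}
\nc{\Sym}{\operatorname{Sym}}
\nc{\gr}{\operatorname{gr}}
\nc{\wt}{\operatorname{wt}}
\nc{\crit}{\mathrm{cr}}
\nc{\ncr}{\mathrm{nc}}

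\begin{document}

\title{On the double commutant and the centre of a coset vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive subalgebra $\fh$ of a reductive Lie algebra $\fg$, Knop showed that the double centraliser of $\fh$ in $U(\fg)$ is generated by $\fh$ and the centre of $U(\fg)$. We prove the corresponding statement for universal affine vertex algebras, and more generally for universal $\cW$-algebras, at every level. It follows that the centre of the coset is the tensor product of two Feigin--Frenkel centres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\ssec{Double centralisers}
Let $G$ be a connected complex reductive group and $H$ a connected reductive subgroup. We assume throughout that $\fh$ contains no non-zero ideal of $\fg$. For simple $\fg$, this only excludes $\fh=\fg$.

\sssec{Knop's theorem}
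The algebra $U(\fg)^{\fh}$ acts on the multiplicity spaces which arise when $\fg$-modules are restricted to $\fh$. Generators for it are rarely known. Nevertheless, Knop \cite{K90}, \cite[\S 10]{K94} proved that
\[
\boxed{\textrm{centraliser of $U(\fg)^\fh$ in $U(\fg)$}}\;=\;\boxed{U(\fh)\otimes Z(\fg).}
\]
In particular, the centre of $U(\fg)^\fh$ is $Z(\fh)\otimes Z(\fg)$.

\sssec{The problem for cosets}
In conformal field theory, centralisers are replaced by commutants, also called \emph{cosets} \cite{GKO}, \cite{FZ}. Following Lian and Linshaw \cite{LL}, one says that a vertex subalgebra and its commutant form a \emph{Howe pair} if each is the commutant of the other. The basic example to consider is the affine vertex algebra of $\fh$ inside that of $\fg$. What is its double commutant, and what is the centre of the coset?

The difficulty lies in the level. The structure theory of cosets \cite{CL} applies at generic levels. At special levels the affine algebra of $\fh$ need not act semisimply, and the coset may jump in size. At the critical levels there is not even a Sugawara conformal vector. We answer both questions with no restriction on the level.

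\ssec{Dictionary for affinisation}
The form of the answer can be read off from the following table.
\[
\begin{tabular}{|c|c|}
\hline
\textbf{Lie algebras} & \textbf{Vertex algebras}\\ \hline
$U(\fg)$ & Affine vertex algebra $V^\kappa(\fg)$\\ \hline
Finite $\cW$-algebra & Affine $\cW$-algebra $\cW^\kappa(\fg,f)$\\ \hline
Harish-Chandra centre $Z(\fg)$ & Feigin--Frenkel centre $\fz_\kappa(\fg)$\\ \hline
Centraliser of $\fh$ & Coset by the currents of $\fh$\\ \hline
\end{tabular}
\]
Unlike $Z(\fg)$, the algebra $\fz_\kappa(\fg)$ receives contributions only from those ideals of $\fg$ on which the level is critical.

\ssec{Rough version of the main result}
The following statement is made precise in \S\ref{ss:main}.

\begin{thm}
Consider the coset of $V^\kappa(\fg)$, or of $\cW^\kappa(\fg,f)$, by an affine vertex subalgebra $V^\ell(\fh)$. At every level $\kappa$,
\[
\begin{matrix}
\boxed{\textrm{commutant of the coset}} & = & \boxed{V^\ell(\fh)\otimes\fz_\kappa(\fg),}\\[8pt]
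\boxed{\textrm{centre of the coset}} & = & \boxed{\fz_\ell(\fh)\otimes\fz_\kappa(\fg).}
\end{matrix}
\]
\end{thm}

Thus $V^\ell(\fh)$ and its coset form a Howe pair exactly when $\kappa$ is critical on no non-zero ideal of $\fg$. The proof controls the first two orders of the operator product expansion with respect to a filtration, and compares the resulting symbols with those of the Segal--Sugawara vectors. It requires no generators of the coset.

\ssec{Concluding remarks}
The case $\fh=0$ is the description of the centre due to Feigin and Frenkel \cite{FF} and, for $\cW$-algebras, to Arakawa \cite{A1}. We use their central elements as an input.

When $\kappa$ and $\ell$ are non-critical on every ideal, the coset has a conformal vector, so its centre is trivial. Its commutant is then the kernel of a single Virasoro mode \cite{FZ}. For simple $\fh$, a comparison of conformal weights identifies this kernel, unless the shifted level $\ell+h^\vee$ is a positive rational number. The new cases are therefore the positive rational shifted levels and the critical levels, together with their mixtures when $\fg$ or $\fh$ is not simple. Particular families at the critical level have been studied recently; see, e.g., \cite{CDS}. We know of no earlier result at these levels for general $(\fg,f,\fh)$, nor of a conjecture in print giving the answer.

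Several of our tools have precedents. Lian and Linshaw \cite{LL} studied commutants by passing to differential algebras of symbols. The generic size of a coset is described in \cite{CL}. The morphism $\pi$ of \S\ref{ss:slice} is modelled on the one used by Knop, and Lemma \ref{l:igusa} is a weighted form of the Igusa-type result in \cite[\S 1]{PPY}. The steps we believe to be new are the rank computation in \S\ref{ss:rank} and the second order argument in \S\ref{sss:second}.

The theorem concerns universal algebras and fails for their simple quotients. For instance, the double commutant of the Heisenberg subalgebra in $L_1(\mathfrak{sl}_2)$ is all of $L_1(\mathfrak{sl}_2)$. We do not treat Lie superalgebras.

\ssec{Organisation of the text}
Section \ref{s:formulation} lists the facts about $\cW$-algebras which we quote, states the theorem with some consequences, and outlines the argument. Section \ref{s:symbols} concerns symbols and the geometry of the Slodowy slice. Nothing there depends on the level. In \S\ref{s:coset}, we show that the coset is large and deduce the theorem.

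\section{Formulation of the main result}\label{s:formulation}

\ssec{Commutants}
We write $\bone$ for the vacuum, $T$ for the translation operator and $u_{(n)}$ for the Fourier coefficients in a vertex algebra $V$. The \emph{commutant} of a subset $A\subset V$ is the vertex subalgebra
\[
\Com(A)=\{v\in V \mid u_{(n)}v=0 \textrm{ for all } u\in A,\ n\geq 0\}.
\]
Equivalently, $v\in\Com(A)$ if all Fourier coefficients of $v$ commute with all those of the elements of $A$. The \emph{centre} of a vertex subalgebra $A$ is $A\cap\Com(A)$.

\ssec{The Feigin--Frenkel centre}
A \emph{level} is an invariant symmetric bilinear form $\kappa$ on $\fg$, possibly degenerate. Let $V^\kappa(\fg)$ be the universal affine vertex algebra and $\fz_\kappa(\fg)$ its centre. The critical level $\kappa_c$ is $-\frac12$ times the Killing form. Write
\[
\fg=\fg_\crit\oplus\fg_\ncr,
\]
where $\fg_\crit$ is the radical of $\kappa-\kappa_c$ and $\fg_\ncr$ is a complementary ideal. We call $\kappa$ \emph{non-critical} if $\fg_\crit=0$.

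Choose homogeneous basic invariant polynomials $\chi_1,\dots,\chi_r$ of $\fg$ so that $\chi_1,\dots,\chi_{r_0}$ are basic invariants of $\fg_\crit$ and the others are basic invariants of $\fg_\ncr$. The Feigin--Frenkel theorem \cite{FF}, \cite{F} states that
\[
\fz_\kappa(\fg)=\bC[T^kz_i\mid 1\leq i\leq r_0,\ k\geq0],
\]
where $z_i$ is a Segal--Sugawara vector of weight $\deg\chi_i$ with symbol $\chi_i$.

\ssec{$\cW$-algebras}\label{ss:W}
Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg$ which is centralised by $H$. The zero triple is allowed. Let
\[
\cW=\cW^\kappa(\fg,f)
\]
be the universal $\cW$-algebra defined by the Dynkin grading \cite{KRW}. For $f=0$ it is $V^\kappa(\fg)$. Let $X=f+\fg^e$ be the Slodowy slice. Identifying $\fg$ with $\fg^*$, we have $\bC[X]=\Sym(\fg^f)$.

We use the following known facts. See \cite{KRW}, \cite{KW} for (W1), (W2) and the conformal vector, \cite{DK}, \cite{A3} for (W3), and \cite{A1} for the central elements.

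\begin{enumerate}
\item[(W1)] The algebra $\cW=\bigoplus_{\Delta\in\frac12\bZ_{\geq0}}\cW_\Delta$ is graded by \emph{weight}. It is freely generated by elements $a_1,\dots,a_N$ of weights $\Delta_i\geq1$, indexed by a homogeneous basis $x_1,\dots,x_N$ of $\fg^f$. The structure constants in the resulting PBW basis are polynomial in $\kappa$.

\item[(W2)] The weight one elements corresponding to $\fh\subset\fg^f$ generate a copy of $V^\ell(\fh)$, where $\ell-\kappa|_\fh$ is independent of $\kappa$. We denote these currents by $y\in\fh$. The operators $y_{(0)}$ integrate to an action of $H$ on $\cW$.

\item[(W3)] The assignment $a_i\mapsto x_i$ identifies Zhu's Poisson algebra $\cW/\cW_{(-2)}\cW$ with $\bC[X]$, compatibly with $H$.

\item[(W4)] The decomposition of $\fg$ gives $\cW=\cW_\crit\otimes\cW_\ncr$. The algebra $\fz_\kappa(\fg)$ embeds in the centre of $\cW_\crit$, and $z_i$ has image $\chi_i|_X$ in $\bC[X]$. The algebra $\cW_\ncr$ has a conformal vector $\omega$ of weight two. In particular, $\omega_{(0)}$ acts as $T$ on $\cW_\ncr$ and as zero on $\cW_\crit$.
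\end{enumerate}
We choose each $a_i$ in one of the two tensor factors, and write $\chi_i$ also for $\chi_i|_X$.

\begin{defe}
The \emph{coset} is $\cC=\cC(\fh):=\Com(V^\ell(\fh))=\cW^{\fh[t]}$.
\end{defe}

Both $\cC$ and $\Com(\cC)$ are graded by weight.

\ssec{Main Theorem}\label{ss:main}

\begin{thm}\label{t:main}
Suppose that $\fh$ contains no non-zero ideal of $\fg$. For every level $\kappa$, multiplication defines an isomorphism
\[
V^\ell(\fh)\otimes\fz_\kappa(\fg)\simeq\Com(\cC).
\]
It identifies $\fz_\ell(\fh)\otimes\fz_\kappa(\fg)$ with the centre of $\cC$.
\end{thm}

\begin{cor}
Let $\fg$ be semisimple and let $\fh_1,\fh_2$ be as in the theorem. At every level, $\cC(\fh_1)\subset\cC(\fh_2)$ if and only if $\fh_2\subset\fh_1$.
\end{cor}

\begin{proof}
The first inclusion means that $\fh_2\subset\Com(\cC(\fh_1))$. The weight one part of this commutant is $\fh_1$, because all the $z_i$ have weight at least two.
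\end{proof}

\begin{cor}
Suppose that $\ell$ is non-critical, and let $\omega^\fh$ be the Sugawara vector of $V^\ell(\fh)$. Then
\[
\{v\in\cW\mid \omega^\fh_{(0)}v=Tv\}=V^\ell(\fh).
\]
Hence $V^\ell(\fh)$ has no proper conformal extension inside $\cW$.
\end{cor}

\begin{proof}
The derivation $\nabla=T-\omega^\fh_{(0)}$ equals $T$ on $\cC$. If $\nabla v=0$ and $u\in\cC$, then $\nabla(u_{(n)}v)=-nu_{(n-1)}v$. Descending induction on $n$ gives $v\in\Com(\cC)$. On $V^\ell(\fh)\otimes\fz_\kappa(\fg)$ the derivation $\nabla$ acts as $1\otimes T$, whose kernel is $V^\ell(\fh)$.
\end{proof}

\begin{exam}
Let $\fs$ be simple, with dual Coxeter number $h^\vee$.
\begin{enumerate}
\item The universal parafermion algebra is the coset of $V^k(\fs)$ by a Cartan subalgebra $\ft$. Its centre is $\fz_{\kappa_c}(\fs)$ for $k=-h^\vee$, is $V^0(\ft)$ for $k=0$, and is trivial otherwise.
\item The centre of the diagonal coset of $V^{k_1}(\fs)\otimes\dots\otimes V^{k_n}(\fs)$, $n\geq2$, is a tensor power of $\fz_{\kappa_c}(\fs)$. There is one factor for each of the $n+1$ numbers $k_1,\dots,k_n,\sum k_i$ which equals $-h^\vee$.
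\end{enumerate}
\end{exam}

\ssec{Outline of the proof}
The associated graded of $\cW$ is the algebra $\cS$ of functions on the arc space of $X$. Leading terms of operator products define \emph{conformal derivations} of $\cS$. The central statement is Proposition \ref{p:rank}, which says, roughly, that
\begin{equation}\label{eq:slogan}
\textrm{a conformal derivation which kills $\gr\cC$ is tangent to the $H$-orbits.}
\end{equation}
We prove it by counting dimensions.

Let $b\in\Com(\cC)$. Applying \eqref{eq:slogan} to the leading term of the operator product with $b$, we find that the symbol of $b$ is a differential polynomial in $\fh$ and $\chi_1,\dots,\chi_r$. This does not yet involve the level. We then apply \eqref{eq:slogan} to a derivation built from the next term, and evaluate it on the symbol of $\omega$. This removes the invariants of $\fg_\ncr$. The remaining symbols lift to $V^\ell(\fh)\otimes\fz_\kappa(\fg)$, and induction finishes the proof.

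\section{Symbols and the Slodowy slice}\label{s:symbols}

\ssec{Recollections on the standard filtration}
The \emph{degree} of a monomial
\[
(a_{i_1})_{(-n_1)}\cdots(a_{i_k})_{(-n_k)}\bone,\qquad n_j\geq1,
\]
is $\Delta_{i_1}+\dots+\Delta_{i_k}$. Its weight exceeds its degree by a non-negative integer. For $p\in\frac12\bZ$, let $F_p$ be the span of the monomials with degree in $\{p,p-1,p-2,\dots\}$. Then $\cW_\Delta\subset F_\Delta$, and $F_p=0$ for $p<0$. By \cite{Li}, \cite[\S 2]{A2},
\begin{equation}\label{eq:filt}
TF_p\subset F_p,\qquad (F_p)_{(-1)}F_q\subset F_{p+q},\qquad (F_p)_{(n)}F_q\subset F_{p+q-1}\quad(n\geq0).
\end{equation}
Let $\sigma_p:F_p\to F_p/F_{p-1}$ be the symbol map. By (W1),
\[
\cS:=\bigoplus_p F_p/F_{p-1}=\bC[x_i^{(k)}\mid 1\leq i\leq N,\ k\geq0],\qquad x_i^{(k)}=T^kx_i .
\]
This algebra is graded both by degree and by weight. The part where the two gradings agree is $\bC[X]$. The span $\gr\cC$ of the symbols of weight-homogeneous elements of $\cC$ has the same dimension as $\cC$ in each weight.

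\ssec{Conformal derivations}
We express operator products in terms of differential operators, as in \cite{BDK}.

\sssec{Differential operators}
Let $\cK$ be the fraction field of $\cS$. Let $\cK[\partial]$ be the ring of differential operators, with relation $\partial v=v\partial+Tv$. It is an Ore domain, and we write $\cQ$ for its skew field of fractions. The adjoint $A\mapsto A^*$ is the anti-involution of $\cK[\partial]$ which fixes $\cK$ and sends $\partial$ to $-\partial$. For $v\in\cK$, put
\[
D_i(v)=\sum_{k\geq0}\frac{\partial v}{\partial x_i^{(k)}}\,\partial^k,\qquad D(v)=(D_1(v),\dots,D_N(v)).
\]

\begin{defe}
A \emph{conformal derivation} is a linear map $\delta:\cS\to\cK[\partial]$ such that
\[
\delta(vw)=v\,\delta(w)+w\,\delta(v),\qquad \delta(Tv)=\partial\,\delta(v).
\]
\end{defe}

Such a map is determined by the column $(\delta(x_i))_i$, which can be arbitrary:
\begin{equation}\label{eq:chain}
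\delta(v)=\sum_i D_i(v)\,\delta(x_i).
\end{equation}
The same formula extends $\delta$ to $\cK$. If $A\in\cK[\partial]$, then $v\mapsto\delta(v)A$ is again a conformal derivation.

\begin{lem}\label{l:der}
Let $b\in\cW$ and $d\in\frac12\bZ$. Suppose that $b_{(n)}F_q\subset F_{q+d}$ for all $q$ and all $n\geq0$. Then
\[
\delta(\sigma_qv):=\sum_{n\geq0}\sigma_{q+d}(b_{(n)}v)\frac{\partial^n}{n!},\qquad v\in F_q,
\]
defines a conformal derivation. Moreover, $v_{(n)}b\in F_{q+d}$ for $n\geq0$, and
\begin{equation}\label{eq:skew}
\sum_{n\geq0}\sigma_{q+d}(v_{(n)}b)\frac{\partial^n}{n!}=-\delta(\sigma_qv)^*.
\end{equation}
\end{lem}

\begin{proof}
The expression vanishes for $v\in F_{q-1}$, so $\delta$ is well defined. The commutator formula gives
\[
b_{(n)}(v_{(-1)}w)=v_{(-1)}b_{(n)}w+(b_{(n)}v)_{(-1)}w+\sum_{j=0}^{n-1}\binom nj(b_{(j)}v)_{(n-1-j)}w.
\]
By \eqref{eq:filt}, the last sum does not contribute to the symbol. This is the Leibniz rule. The second rule follows from $b_{(n)}Tv=Tb_{(n)}v+nb_{(n-1)}v$. The remaining assertions follow from skew-symmetry:
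\[
v_{(n)}b=-\sum_{j\geq0}\frac{(-1)^{n+j}}{j!}\,T^j(b_{(n+j)}v). \qedhere
\]
\end{proof}

\sssec{Hamiltonian derivations}\label{sss:ham}
Every $b\in F_p$ satisfies the hypothesis of the lemma with $d=p-1$. The resulting derivation depends only on $P=\sigma_p(b)$, and we denote it by $\delta_P$. We extend this notation linearly in $P$. By \eqref{eq:skew},
\[
\delta_P(P')=-\delta_{P'}(P)^*.
\]
For $n\geq1$, the element $(a_i)_{(n)}a_j$ has weight at most $\Delta_i+\Delta_j-2$. Hence (W3) gives $\delta_{x_i}(x_j)=\{x_i,x_j\}$. Combining these formulas with \eqref{eq:chain}, we get
\begin{equation}\label{eq:ham}
\delta_P(x_i)=\sum_j\{x_j,x_i\}\,D_j(P)^*.
\end{equation}

Call $P$ \emph{Poisson central} if $\delta_P=0$, or equivalently if $\delta_{P'}(P)=0$ for all $P'$. The Poisson central elements form a $T$-stable subalgebra. It contains the $\chi_i$, which are Casimir functions on $X$. It also contains
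\[
\bar\omega:=\sigma_2(\omega).
\]
Indeed, $\omega_{(0)}a_i$ is $Ta_i$ or zero, and $\omega_{(n)}a_i$ has weight at most $\Delta_i$ for $n\geq1$. All these elements lie in $F_{\Delta_i}$, so $\delta_{\bar\omega}(x_i)=0$.

\ssec{Geometry of the slice}\label{ss:slice}
Let $M$ be a graded $H$-stable complement to $\fh$ in $\fg^f$, and put
\[
m=\dim M=N-\dim\fh.
\]

\begin{lem}\label{l:M}
The $H$-module $M$ is self-dual, and $\fh$ acts on it faithfully.
\end{lem}

\begin{proof}
Write $\fg=\fh\oplus\fh'$ as a module over $\mathrm{SL}_2\times H$. Then $M\simeq(\fh')^f$. Both $\fg$ and $\fh$ are self-dual, hence so are $\fh'$ and its $\mathrm{SL}_2$-multiplicity spaces. This proves the first assertion.

The kernel $\fk$ of the action on $M$ is an ideal of $\fh$. It acts trivially on $\fh'$, since $(\fh')^f$ generates $\fh'$ under $\mathrm{SL}_2$. Thus $\fk$ is an ideal of $\fg$, and so $\fk=0$.
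\end{proof}

Let $U\subset X$ be the open set of points which are regular in $\fg$ and have zero stabiliser in $\fh$.

\begin{lem}\label{l:codim}
The complement of $U$ has codimension at least two in $X$.
\end{lem}

\begin{proof}
The action map $G\times X\to\fg$ is smooth \cite{GG}, and the non-regular elements of a reductive Lie algebra have codimension at least three. This deals with the first condition.

As an $H$-variety, $X\simeq\fh\oplus M$. Consider a point $(y,w)$, with Jordan decomposition $y=y_s+y_n$. Its stabiliser is the annihilator of $w$ in the centraliser $\fh^y$.

Suppose first that $y$ is regular semisimple, so that $\fh^y=\ft$ is a Cartan subalgebra. By Lemma \ref{l:M}, the non-zero weights of $M$ span $\ft^*$ and occur in pairs $\pm\lambda$. If at most one coordinate of $w$ in a weight basis vanishes, the weights occurring in $w$ still span $\ft^*$. So the vectors $w$ with non-zero annihilator have codimension at least two in $M$.

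Suppose next that $\fh^{y_s}$ has semisimple rank one and $y_n\neq0$. Such $y$ lie in a hypersurface of $\fh$. Here $\fh^y=\fa\oplus\bC y_n$, where $\fa$ is the centre of $\fh^{y_s}$. An element of $\fh^y$ kills $w$ only if its semisimple and nilpotent parts do. Therefore the annihilator is zero whenever $y_nw\neq0$ and all coordinates of $w$ in an $\fa$-weight basis are non-zero. By faithfulness, this excludes only a proper closed subset of $M$.

For every other $y$, either $y$ is not regular or $\fh^{y_s}$ has semisimple rank at least two. These $y$ have codimension at least two in $\fh$.
\end{proof}

\sssec{The morphism $\pi$}\label{sss:pi}
Let $\pi_1,\dots,\pi_s\in\bC[X]$ be the list consisting of $\chi_1,\dots,\chi_r$ and a basis of $\fh$. These functions are homogeneous of positive weight, and define a morphism
\[
\pi:X\longrightarrow\bC^r\times\fh^*.
\]
The slice meets the adjoint orbits transversally, and its symplectic leaves are the components of these intersections \cite{GG}. By Kostant's regularity criterion \cite{Ko}, at a point of $U$ the differentials $d\chi_i$ therefore form a basis for the kernel of the Poisson tensor. The Hamiltonian vector fields of a basis of $\fh$ are the vector fields of the $H$-action, and they are independent on $U$. It follows that
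\begin{equation}\label{eq:smooth}
d\pi_1,\dots,d\pi_s\textrm{ are linearly independent at every point of $U$.}
\end{equation}

\begin{lem}\label{l:igusa}
If $\varphi\in\bC[X]$ and $d\varphi$ lies in the $\bC(X)$-span of the $d\pi_a$, then $\varphi\in\bC[\pi_1,\dots,\pi_s]$.
\end{lem}

\begin{proof}
The polynomials satisfying the hypothesis form a graded subspace. We may thus assume that $\varphi$ is homogeneous of positive weight, and argue by induction on the weight.

Write $d\varphi=\sum\varphi_a\,d\pi_a$. The $\varphi_a$ are regular on $U$ by \eqref{eq:smooth}, so they are polynomials by Lemma \ref{l:codim}. They are homogeneous of smaller weight than $\varphi$.

Complete the $\pi_a$ to a transcendence basis $(\pi,w)$ of $\bC(X)$. The hypothesis says that all $\partial/\partial w_j$ kill $\varphi$. These derivations then kill $\varphi_a=\partial\varphi/\partial\pi_a$ as well. By induction, $\varphi_a\in\bC[\pi_1,\dots,\pi_s]$. Euler's identity
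\[
\wt(\varphi)\,\varphi=\sum_a\wt(\pi_a)\,\pi_a\varphi_a
\]
completes the proof.
\end{proof}

\ssec{Functions on the arc space}

\begin{prop}\label{p:arcs}
The elements $T^k\pi_a\in\cS$, for $k\geq0$ and $1\leq a\leq s$, are algebraically independent. Suppose that $P\in\cS$ satisfies
\begin{equation}\label{eq:vertical}
\sum_jD_j(P)\,\xi_j=0\quad\textrm{in }\cK[\partial]
\end{equation}
for every rational vector field $\xi=\sum\xi_j\,\partial/\partial x_j$ on $X$ which kills all the $\pi_a$. Then $P$ is a polynomial in the $T^k\pi_a$.
\end{prop}

\begin{proof}
By \eqref{eq:smooth}, every point of $U$ has an affine neighbourhood $X'$ with \'etale coordinates $(\pi_1,\dots,\pi_s,w_1,\dots,w_{N-s})$. Then
\begin{equation}\label{eq:etale}
\cS\otimes_{\bC[X]}\bC[X']=\bC[X'][T^k\pi_a,\,T^kw_j\mid k\geq1]
\end{equation}
is a polynomial ring over $\bC[X']$. This proves the independence.

Fix one such chart and take $\xi=\partial/\partial w_j$. The conformal derivation with column $(\xi_i)_i$ restricts to $\xi$ on $\bC[X']$. It sends $T^kw_j$ to $\partial^k$ and kills the other variables in \eqref{eq:etale}. Thus \eqref{eq:vertical} reads
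\[
\sum_{k\geq0}\frac{\partial P}{\partial(T^kw_j)}\,\partial^k=0.
\]
Consequently $P=\sum_\nu\varphi_\nu\mu_\nu$, where the $\mu_\nu$ are distinct monomials in the $T^k\pi_a$ with $k\geq1$, and the $\varphi_\nu\in\bC[X']$ are killed by all $\partial/\partial w_j$.

In any other chart, the $\mu_\nu$ again belong to the monomial basis given by \eqref{eq:etale}. By uniqueness of coefficients over $\bC(X)$, the $\varphi_\nu$ are regular on that chart too. They are therefore regular on $U$, and hence on $X$. Now apply Lemma \ref{l:igusa}.
\end{proof}

\section{The commutant of the coset}\label{s:coset}
In \S\ref{ss:size}, we bound the size of $\cC$ from below. In \S\ref{ss:rank}, we convert this bound into statement \eqref{eq:slogan}. The theorem is proved in \S\ref{ss:proof}.

\ssec{The size of the coset}\label{ss:size}
Let $\cS_M\subset\cS$ be the subalgebra generated by the spaces $T^kM$, $k\geq0$.

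\begin{lem}\label{l:size}
At every level, $\dim\cC_\Delta\geq\dim(\cS_M^H)_\Delta$ for all weights $\Delta$.
\end{lem}

\begin{proof}
Call $\ell$ generic if it is non-degenerate on the centre of $\fh$ and is not a rational multiple of the Killing form on any simple ideal. For such $\ell$, the Kazhdan--Lusztig category is semisimple and its simple objects are the Weyl modules; see \cite{KL}, \cite{CL}. Thus
\[
\cW\simeq U(t^{-1}\fh[t^{-1}])\otimes\cW^{t\fh[t]}
\]
as graded $H$-modules. On the other hand, $\cW$ has the same graded $H$-character as
\[
\cS\simeq\Sym(t^{-1}\fh[t^{-1}])\otimes\cS_M.
\]
Cancelling the common factor and taking $H$-invariants, we obtain equality in the lemma for generic $\ell$.

Now let $\kappa$ be arbitrary. Let $\kappa_1$ be the trace form of a faithful representation of $G$. It is non-degenerate on $\fh$. By (W2), the level of $\fh$ in $\cW^{\kappa+\epsilon\kappa_1}(\fg,f)$ is generic for all but countably many $\epsilon\in\bC$. The space $\cC_\Delta$ is the common kernel of finitely many linear maps $y_{(n)}:\cW_\Delta\to\cW_{\Delta-n}$. By (W1), their matrices are polynomial in $\epsilon$. The dimension of the kernel at $\epsilon=0$ is therefore at least its generic value.
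\end{proof}

Write $\cC_{\leq n}$ for the sum of the weight spaces of weight at most $n$.

\begin{cor}\label{c:lower}
There is an integer $k_0\geq1$ such that, for every integer $n\geq0$, the dimension of $\cC_{\leq n}$ is at least the number of $m$-coloured partitions of size at most $n$ with all parts at least $k_0$.
\end{cor}

\begin{proof}
Let $e_1,\dots,e_m$ be a homogeneous basis of $M$. By Lemma \ref{l:M}, there is a non-degenerate $H$-invariant tensor $\sum\beta_{ij}e_i\otimes e_j$. Consider the invariants
\[
I_{a,k}=\sum_{i,j}\beta_{ij}\,(T^ae_i)(T^ke_j)\in\cS_M^H,\qquad 0\leq a<m\leq k.
\]
Specialise the matrix $(T^ae_i)_{0\leq a<m,\,1\leq i\leq m}$ to the identity. The $I_{a,k}$ then become independent linear forms in the remaining variables. Hence they are algebraically independent.

Choose an integer $c\geq m+2\max\Delta_i$. Each $I_{a,k}$ is a sum of terms of weight at most $k+c$. Counting monomials in the $I_{a,k}$ and using Lemma \ref{l:size} gives the result with $k_0=m+c$.
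\end{proof}

\ssec{The rank of the coset}\label{ss:rank}
We regard rows over $\cQ$ as a left vector space and columns as a right vector space. Let $E\subset\cQ^N$ be the span of the rows $D(v)$, $v\in\gr\cC$. Put $\rho=\dim_\cQ E$.

\begin{lem}\label{l:upper}
The dimension of $\cC_{\leq n}$ is at most the number of $\rho$-coloured partitions of size at most $n$.
\end{lem}

\begin{proof}
Choose $J\subset\{1,\dots,N\}$ of size $\rho$ such that the projection $E\to\cQ^J$ is injective. Let $\cK_0\subset\cK$ be the field generated by the $x_i^{(k)}$ with $i\notin J$. We claim that elements of $\gr\cC$ which are linearly independent over $\bC$ remain so over $\cK_0$.

Otherwise, take a shortest relation $\sum_a\lambda_av_a=0$ among them, with $\lambda_a\in\cK_0$ and $\lambda_1=1$. For $i\in J$ we have $D_i(\lambda_a)=0$, so $\sum_a\lambda_aD_i(v_a)=0$. The row $\sum_a\lambda_aD(v_a)$ lies in $E$ and projects to zero. It is therefore zero.

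The Leibniz rule now gives $\sum_av_aD(\lambda_a)=0$, that is,
\[
\sum_a\frac{\partial\lambda_a}{\partial x_i^{(k)}}\,v_a=0\qquad\textrm{for all }i,k.
\]
These are shorter relations over $\cK_0$, since $\lambda_1=1$. So all their coefficients vanish, and every $\lambda_a$ is constant. This contradiction proves the claim.

Elements of $\gr\cC$ of weight at most $n$ lie in the $\cK_0$-span of the monomials of weight at most $n$ in the $x_i^{(k)}$, $i\in J$. As $x_i^{(k)}$ has weight at least $k+1$, the lemma follows.
\end{proof}

\begin{prop}\label{p:rank}
Let $\delta$ be a conformal derivation which vanishes on $\gr\cC$. Then there are $A_y\in\cQ$, indexed by a basis of $\fh$, such that
\[
\delta(v)=\sum_y\delta_y(v)A_y\qquad\textrm{for all }v\in\cS.
\]
In particular, $\delta$ vanishes on every Poisson central element.
\end{prop}

\begin{proof}
Combine Corollary \ref{c:lower} and Lemma \ref{l:upper}, multiply by $q^n$, and sum over $n$. After cancelling a factor $(1-q)^{-1}$, we obtain
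\[
\prod_{k\geq k_0}(1-q^k)^{-m}\leq\prod_{k\geq1}(1-q^k)^{-\rho},\qquad0<q<1.
\]
If $\rho\leq m-1$, this implies
\[
\prod_{k\geq1}(1-q^k)^{-1}\leq\prod_{1\leq k<k_0}(1-q^k)^{-m}.
\]
This is impossible, because the left side grows faster than every power of $(1-q)^{-1}$ as $q\to1$. Hence $\rho\geq m=N-\dim\fh$.

The space of columns annihilated by $E$ thus has dimension at most $\dim\fh$. By \eqref{eq:chain}, it contains the column of $\delta$. It also contains the columns $(\{y,x_i\})_i$ of the derivations $\delta_y$, since $y_{(n)}\cC=0$ for $n\geq0$.

As $y$ runs over a basis of $\fh$, the latter columns are independent over $\bC(X)$ by Lemma \ref{l:codim}. The matrix they form has a left inverse over $\bC(X)$, so they are independent over $\cQ$. They are therefore a basis of the annihilator of $E$. Express the column of $\delta$ in this basis and apply \eqref{eq:chain}.
\end{proof}

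\ssec{Proof of the main theorem}\label{ss:proof}
Let $\cB$ be the image of the multiplication map $V^\ell(\fh)\otimes\fz_\kappa(\fg)\to\cW$. It is contained in $\Com(\cC)$.

Let $R_1\subset\cS$ be the differential subalgebra generated by $\fh$ and $\chi_1,\dots,\chi_{r_0}$. Let $R_2$ be the one generated by $\chi_{r_0+1},\dots,\chi_r$. By Proposition \ref{p:arcs}, both are algebras of differential polynomials, and $R_1\otimes R_2$ embeds in $\cS$.

The PBW monomials in the $T^ky$ and the $T^kz_i$ form a basis of $V^\ell(\fh)\otimes\fz_\kappa(\fg)$. By (W4), their symbols in $\cS$ form the monomial basis of $R_1$. So the multiplication map is injective, and $\gr\cB=R_1$.

Let $b\in\Com(\cC)\cap F_p$ be homogeneous in weight, and put $P=\sigma_p(b)$. We shall show that $P\in R_1$.

\sssec{The first order}
The derivation $\delta_P$ vanishes on $\gr\cC$. By Proposition \ref{p:rank} and \eqref{eq:ham}, there are $A_y\in\cQ$ such that
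\[
\sum_j\{x_j,x_i\}\Big(D_j(P)^*-\sum_y\frac{\partial y}{\partial x_j}A_y\Big)=0\qquad\textrm{for all }i.
\]
By \S\ref{sss:pi}, the kernel of the matrix $(\{x_j,x_i\})$ over $\bC(X)$ is spanned by the gradients of the $\chi_i$. By Gaussian elimination, the same holds over $\cQ$. Thus there are $A'_a\in\cQ$ with
\[
D_j(P)^*=\sum_a\frac{\partial\pi_a}{\partial x_j}A'_a\qquad\textrm{for all }j.
\]
If a rational vector field $\xi$ kills all the $\pi_a$, it follows that $\sum_j\xi_jD_j(P)^*=0$. The adjoint of this identity is \eqref{eq:vertical}. Proposition \ref{p:arcs} now gives
\[
P\in R_1\otimes R_2.
\]

\sssec{The second order}\label{sss:second}
Write $P=\sum_\nu\bar u_\nu\bar w_\nu$, where $\bar u_\nu\in R_1$ and $\bar w_\nu\in R_2$ are homogeneous of degrees $p-p_\nu$ and $p_\nu$. Choose lifts
\[
u_\nu\in\cB\cap F_{p-p_\nu},\qquad w_\nu\in\cW_\ncr\cap F_{p_\nu}.
\]
Then
\begin{equation}\label{eq:b}
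b=\sum_\nu(u_\nu)_{(-1)}w_\nu+b',\qquad b'\in F_{p-1}.
\end{equation}
Put $P'=\sigma_{p-1}(b')$.

Each $\bar w_\nu$ is Poisson central. Therefore
\[
(w_\nu)_{(n)}F_q\subset F_{q+p_\nu-2}\qquad\textrm{for all $q$ and all $n\geq0$.}
\]
Let $\eta_\nu$ be the conformal derivation which Lemma \ref{l:der} attaches to $w_\nu$ and $d=p_\nu-2$. Define a conformal derivation $\eta$ by
\[
\eta(v)=\sum_\nu\eta_\nu(v)\,\bar u_\nu+\delta_{P'}(v).
\]

We claim that $\eta$ vanishes on $\gr\cC$. Let $v\in\cC\cap F_q$ and $n\geq0$. The operator $v_{(n)}$ kills $b$ and commutes with $(u_\nu)_{(-1)}$. Hence \eqref{eq:b} gives
\[
0=\sum_\nu(u_\nu)_{(-1)}v_{(n)}w_\nu+v_{(n)}b'.
\]
All terms lie in $F_{p+q-2}$. Take their symbols in this degree, multiply on the right by $\partial^n/n!$, and sum over $n$. By \eqref{eq:skew}, the result is
\[
0=-\sum_\nu\bar u_\nu\,\eta_\nu(\sigma_qv)^*-\delta_{P'}(\sigma_qv)^*=-\eta(\sigma_qv)^*.
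\]
This proves the claim.

\sssec{Evaluation on the conformal vector}
By \S\ref{sss:ham}, the element $\bar\omega$ is Poisson central. So $\delta_{P'}(\bar\omega)=0$, and Proposition \ref{p:rank} gives $\eta(\bar\omega)=0$. Taking adjoints and using \eqref{eq:skew} again, we find
\[
\sum_\nu\bar u_\nu\sum_{n\geq0}\sigma_{p_\nu}(\omega_{(n)}w_\nu)\frac{\partial^n}{n!}=0.
\]
Since $w_\nu\in\cW_\ncr$, we have $\omega_{(0)}w_\nu=Tw_\nu$. The coefficient of $\partial^0$ therefore gives
\[
\sum_\nu\bar u_\nu\,T\bar w_\nu=0.
\]
In other words, $(1\otimes T)P=0$ in $R_1\otimes R_2$. The kernel of $T$ on the algebra of differential polynomials $R_2$ consists of the constants. Hence $P\in R_1$.

\sssec{End of the proof}
Since $\gr\cB=R_1$, we can subtract from $b$ an element of $\cB$ of the same weight so that the difference lies in $\Com(\cC)\cap F_{p-1}$. Induction on $p$ gives $b\in\cB$. Thus $\Com(\cC)=\cB$.

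Finally, $\fh[t]$ acts on $\cB\simeq V^\ell(\fh)\otimes\fz_\kappa(\fg)$ through the first factor. The centre of $\cC$ is therefore
\[
\cC\cap\Com(\cC)=\cB^{\fh[t]}=V^\ell(\fh)^{\fh[t]}\otimes\fz_\kappa(\fg)=\fz_\ell(\fh)\otimes\fz_\kappa(\fg).
\]
This proves Theorem \ref{t:main}. \qed

\begin{rem}
The argument applies to any graded subspace of $\cC$ which satisfies the inequality of Lemma \ref{l:size}. Every such subspace has commutant $\cB$. This includes the limit of the generic cosets as the level tends to $\kappa$, which may be smaller than $\cC$.
\end{rem}

\end{document}
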